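\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hb}{\overline H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Multiples which are Chern characters]{The multiples of an integral cohomology class which are Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern character, connective $K$-theory, Eilenberg--MacLane spaces, Atiyah--Hirzebruch spectral sequence, Todd class}
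\thanks{2020 {\it Mathematics Subject Classification}: 55N15, 55T25, 55S25, 57R20.}

\begin{abstract}
For all $q$ and $d$, we find the least positive integer $N$ such that $Nx$ is a Chern character for every $x\in H^q(X;\Z)$ and every finite complex $X$ of dimension $\le d$. The classical answer applies only in a stable range. We deduce the exact orders of the Atiyah--Hirzebruch differentials on universal classes of odd degree, and the exact denominators of the Todd classes of closed $n$-manifolds. The main step is a filtration theorem for the operation $\theta$ which holds in the presence of torsion.
\end{abstract}

\maketitle

\section{Main results}\label{intro}
In \cite{AH}, Atiyah and Hirzebruch showed that the Chern character of a finite complex $X$ is a rational isomorphism. Thus each $x\in H^q(X;\Z)$ has a positive multiple which is a Chern character, and a positive multiple which survives their spectral sequence (AHSS). The problem is to say which multiples.

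The stable form of this problem was solved by the work of Adams (\cite{A}) and Buchstaber (\cite{B}). If $\dim X\le q+2r+1$, one can multiply by the denominator of the $r$th Todd polynomial,
\begin{equation}\label{mr}
m(r)=\prod_p p^{\lfloor r/(p-1)\rfloor},
\end{equation}
and no smaller number works for all $q$. Stable bounds for other cohomology theories are given in \cite{Ar}, and a related problem for homology classes is studied in \cite{R}. As far as we know, $m(r)$ has remained the best general bound for a fixed $q\ge3$. We determine the best multiple for every $q$ and $r$.

\begin{defin}\label{Ndef}
For $k\ge1$ and $r\ge0$, let
$$N_k(r)=\lcm\{i_1i_2\cdots i_k:\ i_j\ge1,\ i_1+\cdots+i_k\le k+r\}.$$
Let $N_0(r)=1$.
\end{defin}

\begin{thm}\label{main}
Let $q\ge1$, $r\ge0$, and $k=\lfloor q/2\rfloor$.
\begin{itemize}
\item[(a)] Let $X$ be a finite complex of dimension $\le q+2r+1$, and let $x\in H^q(X;\Z)$. There is an element $\xi\in KU^q(X)$ such that
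$$\ch\xi=N_k(r)\,x\quad\text{in }H^*(X;\Q).$$
Moreover, $\xi$ can be chosen to vanish on the $(q-1)$-skeleton and to be represented in the AHSS by the integral class $N_k(r)x$.
\item[(b)] There are a finite complex $X$ of dimension $\le q+2r$ with torsion-free homology and a class $x\in H^q(X;\Z)$ such that $Nx$ is a Chern character only if $N_k(r)$ divides $N$.
\end{itemize}
\end{thm}

Some values are listed in Table \ref{T1}, and a formula for the exponent of each prime is given in Lemma \ref{val}. The number $N_k(r)$ divides $m(r)$, with equality when $r\le k$. For fixed $k$ the two are of very different size. The $p$-part of $m(r)$ grows exponentially with $r$, while that of $N_k(r)$ is at most $(1+r/k)^k$.

\begin{table}[h]
\caption{The numbers $N_k(r)$ and $m(r)$}\label{T1}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|rrrrrrr}
$r$&1&2&3&4&5&6&7\\ \hline
$N_1(r)$&2&6&12&60&60&420&840\\
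$N_2(r)$&2&12&12&360&360&5040&5040\\
$N_3(r)$&2&12&24&360&720&15120&30240\\
$N_4(r)$&2&12&24&720&720&30240&30240\\ \hline
$m(r)$&2&12&24&720&1440&60480&120960
\end{tabular}
\end{table}

We turn to the differentials. Let $M(q,r)$ be the least positive integer $M$ such that $Mx$ is a cycle for $d_3,d_5,\ldots,d_{2r+1}$ in the AHSS, for every finite complex $X$ and every $x\in H^q(X;\Z)$.

\begin{thm}\label{diffl}
For $k\ge1$, we have $M(2k+1,r)=N_k(r)$. In even degrees, $M(2k,r)$ is a multiple of $N_{k-1}(r)$ and a divisor of $N_k(r)$.
\end{thm}

We do not determine $M(2k,r)$ exactly. It can be smaller than the multiple in Theorem \ref{main}, because the Chern character of an element represented by $Mx$ may involve powers of $x$. For instance, $M(2,r)=1$.

The odd case also gives the torsion-free quotient of the connective $K$-homology of $K(\Z,2k+1)$. Write $ku_*=\Z[v]$, and let $b\in\widetilde{ku}_{2k+1}(K(\Z,2k+1))$ be the class of the bottom cell.

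\begin{cor}\label{kucor}
Modulo torsion, $\widetilde{ku}_*(K(\Z,2k+1))$ is the submodule of $\Q[v]\cdot b$ with $\Z$-basis $\{v^rb/N_k(r):\ r\ge0\}$.
\end{cor}

Our last application is to characteristic classes. For a closed $\operatorname{Spin}^c$ manifold $W$, let $\Td_r(W)\in H^{2r}(W;\Q)$ be the component in degree $2r$ of $e^{c_1/2}\widehat A(W)$. This is the usual Todd class if $W$ is stably complex. We call a rational class {\it integral} if it is in the image of integral cohomology.

\begin{thm}\label{todd}
Let $2r\le n$ and $k=\lfloor n/2\rfloor-r$.
\begin{itemize}
\item[(a)] The class $N\cdot\Td_r(W)$ is integral for all closed $\operatorname{Spin}^c$ $n$-manifolds $W$ if and only if $N_k(r)$ divides $N$. If $n$ is even, the same is true for smooth complex projective varieties of real dimension $n$.
\item[(b)] Let $r=2j$. The class $N\cdot L_j(W)$ is in the image of $H^{4j}(W;\Z[\frac12])$ for all closed oriented topological $n$-manifolds $W$ if and only if the odd part of $N_k(r)$ divides $N$.
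\end{itemize}
\end{thm}

The two extremes of part (a) are classical (\cite{H}, \cite{AH0}). When $n\ge4r$, the denominator is $m(r)$. When $n=2r$, it is 1, which is the integrality of the Todd genus.

The lower bounds in these theorems come from products of projective spaces and are easy. For torsion-free complexes, the upper bound can be read off from the Hopf ring of Ravenel and Wilson (\cite{RW}). The point is to show that torsion in $X$ never forces a larger multiple.

For this we use the operation $\theta$, which satisfies $\psi^p(y)=y^p+p\theta(y)$. Atiyah's results in \cite[\S5]{At} imply that, on a torsion-free complex, $\theta$ carries skeletal filtration $2f$ into filtration $2(pf-p+1)$. Eilenberg--MacLane spaces have torsion of unbounded order, so this does not apply to them. We prove the same estimate on any finite complex, for those classes in connective $K$-theory which begin an infinite string of relations $py_i=v^{p-1}y_{i+1}$. We also show that the resulting class begins such a string, so that the estimate can be iterated.

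Section \ref{lowsec} contains the arithmetic of $N_k(r)$ and the lower bound. In Section \ref{powsec} we collect the standard facts about power operations which we need, and in Section \ref{tamesec} we prove the filtration theorem for $\theta$. It is applied to $K(\Z,2k+1)$ in Section \ref{EMsec}, which completes the proof of Theorem \ref{main}. The other results are deduced in Section \ref{appsec}. Section \ref{Liesec}, which is not needed for the proofs, checks three cases against the exceptional Lie groups.

\section{The numbers $N_k(r)$ and the lower bound}\label{lowsec}
Fix $k\ge1$ and a prime $p$, and let $\nu(-)$ denote the exponent of $p$. For $e=ak+c$ with $a\ge0$ and $0\le c<k$, let
$$s(e)=p^a(k+c(p-1)).$$
This is a strictly increasing function of $e$, and it satisfies
\begin{equation}\label{srec}
s(e)=k+e(p-1)\ \text{ for }0\le e\le k,\qquad s(e+k)=p\,s(e)\ \text{ for }e\ge0.
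\end{equation}

\begin{lem}\label{val}
The exponent $\nu(N_k(r))$ is the largest $e$ such that $s(e)\le k+r$.
\end{lem}
\begin{proof}
Since $i\ge p^{\nu(i)}$, the exponent is the largest value of $a_1+\cdots+a_k$ subject to $\sum p^{a_j}\le k+r$. If $a_1\ge a_2+2$, then replacing $(a_1,a_2)$ by $(a_1-1,a_2+1)$ decreases $\sum p^{a_j}$. So, for $\sum a_j=ak+c$, the least value of $\sum p^{a_j}$ is $(k-c)p^a+cp^{a+1}=s(ak+c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
There is nothing to prove if $k=0$. Let $Z$ be the $(2k+2r)$-skeleton of $(\CP^\infty)^k$ with the product cell structure, and let $x_1,\ldots,x_k\in H^2(Z;\Z)$ be the usual generators. Then $KU^0(Z)$ is free on the monomials of degree $\le k+r$ in elements $z_1,\ldots,z_k$ with $\ch z_j=e^{x_j}-1$. The unique element of $KU^0(Z)\otimes\Q$ with Chern character $x=x_1\cdots x_k$ is
\begin{equation}\label{logs}
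\prod_{j=1}^k\log(1+z_j)=\sum\pm\frac{z_1^{i_1}\cdots z_k^{i_k}}{i_1\cdots i_k},
\end{equation}
where the sum is over the $k$-tuples in Definition \ref{Ndef}. Thus $Nx$ is a Chern character if and only if $N_k(r)$ divides $N$. This handles $q=2k$. For $q=2k+1$, use the suspensions of $Z$ and $x$.
\end{proof}

\section{Power operations in connective $K$-theory}\label{powsec}
In this section and the next, $p$ is a fixed prime, $Y$ is a finite pointed complex, and all cohomology of $Y$ is reduced. Let $K$ be the $p$-completion of $KU$, with its usual $E_\infty$ structure, and let $bu$ be its connective cover. Then $bu^*=\Z_p[v]$, where $\Z_p$ denotes the $p$-adic integers and $v$ has cohomological degree $-2$. We put $w=v^{p-1}$.

Multiplication by $v^f$ identifies $\Sigma^{2f}bu$ with the cover $\tau_{\ge2f}K$. For $y\in bu^{2f}(Y)$, we write $\overline y=v^fy\in K^0(Y)$.

Let $G$ be cyclic of order $p$, acting trivially on $bu$. Let $O=bu_{hG}$, $F=bu^{hG}$, and $T=bu^{tG}$ be the homotopy orbit, homotopy fixed point, and Tate spectra. We refer to \cite{GM} for their basic properties. There is a cofiber sequence of $F$-modules
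\begin{equation}\label{norm}
O\xrightarrow{\ \Nm\ }F\longrightarrow T\xrightarrow{\ \partial\ }\Sigma O,
\end{equation}
in which $F\to T$ is a map of rings.

Let $L$ be a faithful character of $G$, and let $t\in F^2=bu^2(BG)$ be its Euler class, so that $vt=1-L$. Then $F^*=\Z_p[v][[t]]/([p](t))$, and $T^*$ is obtained by inverting $t$. With $\zeta$ a primitive $p$th root of unity, this gives
$$F^0=\Z_p[L]/(L^p-1),\qquad T^*=\Z_p[\zeta][t^{\pm1}].$$
In particular, each $T^n(Y)$ is a finitely generated $\Z_p$-module.

Let $i:bu\to O$ and $\res:F\to bu$ be induced by the base point of $BG$. The composite $\Nm\circ\, i$ is the transfer, and it sends 1 to the regular representation $\rho=1+L+\cdots+L^{p-1}$. Multiplication by $\rho$ is induced by the equivariant composite $bu\to G_+\wedge bu\to bu$. The norm identifies the homotopy orbits and the homotopy fixed points of the middle term, both being $bu$. Hence
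\begin{equation}\label{rho}
\rho a=i(\res\Nm a)\ \text{ for }a\in O^*(Y),\qquad \rho a'=\Nm i(\res a')\ \text{ for }a'\in F^*(Y).
\end{equation}

\begin{lem}\label{sigma}
There is an element $\sigma\in F^{2p-2}$ which satisfies $w\sigma=p-\rho$ and is a unit in $T^*$. In $T^*$, we have $w=p\sigma^{-1}$.
\end{lem}
\begin{proof}
Choose $u\in F^0$ mapping to the unit $p/(1-\zeta)^{p-1}$ of $\Z_p[\zeta]$, and let $\sigma=ut^{p-1}$. Then $w\sigma=u(1-L)^{p-1}$. This equals $p-\rho$, since the two agree at $L=1$ and at $L=\zeta$. The last statement holds because $\rho$ maps to 0 in $T^0$.
\end{proof}

For $y\in bu^{2f}(Y)$, define $P(y)\in bu^{2pf}(Y\wedge BG_+)=F^{2pf}(Y)$ to be the composite
$$Y\wedge BG_+\longrightarrow (Y^{\wedge p})_{hG}\longrightarrow\bigl((\tau_{\ge2f}K)^{\wedge p}\bigr)_{hG}\longrightarrow\tau_{\ge2pf}K.$$
The first map is the diagonal, and the second is induced by $y$. The third is the lift of the $E_\infty$ structure map of $K$, which exists and is unique because its domain is $2pf$-connective. Thus $P$ lifts the $p$th tensor power operation $P:K^0(Y)\to K^0(Y\wedge BG_+)$ of \cite{At}; see also \cite{BMMS}. We have
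\begin{equation}\label{Pprops}
\res P(y)=y^p,\qquad P(vy)=v^pP(y),\qquad P(py)=\bigl(p+(p^{p-1}-1)\rho\bigr)P(y).
\end{equation}
The first two formulas follow from the uniqueness of the lift. The third holds because the $p$th smash power of the degree $p$ map of the sphere is the class of the $G$-set $\{1,\ldots,p\}^p$, which has $p$ fixed points and $p^{p-1}-1$ free orbits.

The $K$-module $K^{hG}$ is free on $1,L,\ldots,L^{p-1}$. Let $\pi:K^{hG}\to K$ be the negative of the coefficient of $L$, so that $\pi(1)=0$ and $\pi(\rho)=-1$. We define $\theta=\pi\circ P$, a natural operation on $K^0(Y)$. The only value of it which we need is
\begin{equation}\label{sphere}
\theta(\beta)=p^k\beta\quad\text{for all }\beta\in\widetilde{KU}{}^0(S^{2k+2}).
\end{equation}
Indeed, by \cite{At}, the character of $P(\beta)$ is $\beta^p=0$ at the identity of $G$, and is $\psi^p\beta=p^{k+1}\beta$ at the other elements. So $P(\beta)=p^k(p-\rho)\beta$.

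Finally, since $O$ is connective, the $bu$-module map
$$O\xrightarrow{\ \Nm\ }F\longrightarrow K^{hG}\xrightarrow{\ \pi\ }K$$
lifts to a $bu$-module map $\eps:O\to bu$. From $\pi(\rho)=-1$, we obtain
\begin{equation}\label{epsi}
\eps\circ i=-1.
\end{equation}

Describing $\theta$ by means of the norm is a familiar device in $K(1)$-local homotopy theory (\cite{Ho}), where the norm is an equivalence. For $bu$ it is not, and the obstruction to lifting $P(y)$ is its image
$$\varphi(y)\in T^{2pf}(Y).$$
This is a form of the Tate-valued Frobenius of \cite{NS}.

\section{Tame classes and the operation $\theta$}\label{tamesec}
\begin{defin}\label{tamedef}
A class $y\in bu^{2f}(Y)$ is {\em tame} if there are classes $y_j\in bu^{2f+2j(p-1)}(Y)$ for $j\ge0$ such that $y_0=y$ and $py_j=wy_{j+1}$ for all $j$.
\end{defin}

In this section we prove the following result, which makes no assumption on the homology of $Y$.

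\begin{thm}\label{theta}
If $y\in bu^{2f}(Y)$ is tame, then there is a tame class $y'\in bu^{2(pf-p+1)}(Y)$ such that $\overline{y'}=\theta(\overline y)$.
\end{thm}

Let $\cT$ denote the graded group of tame classes. It is closed under multiplication by elements of $\Z_p[v]$ and by even-degree elements of $bu^*(Y)$. All the classes $y_j$ in Definition \ref{tamedef} are tame, so $p\cT\subset w\cT$. Conversely, by choosing the $y_j$ one after another, we see that
\begin{equation}\label{largest}
\text{if $\cS$ is a graded subgroup of $bu^{\rm ev}(Y)$ and $p\cS\subset w\cS$, then $\cS\subset\cT$.}
\end{equation}

\begin{lem}\label{Dtame}
If $c\in T^{2n-1}(Y)$, then $\eps\partial c\in bu^{2n}(Y)$ is tame.
\end{lem}
\begin{proof}
By Lemma \ref{sigma}, $p\cdot\eps\partial c=w\cdot\eps\partial(\sigma c)$. Now apply (\ref{largest}) to the group of all such classes.
\end{proof}

\begin{lem}\label{kill}
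If $y$ is tame, then $w\varphi(y)=0$.
\end{lem}
\begin{proof}
Apply $\varphi$ to $py_j=wy_{j+1}$. Since $\rho=0$ in $T^*$, (\ref{Pprops}) and Lemma \ref{sigma} give
$$p\varphi(y_j)=w^p\varphi(y_{j+1})=p^{p-1}\sigma^{-p}\cdot p\varphi(y_{j+1}).$$
Hence $p\varphi(y)$ is divisible by every power of $p$. It lies in a finitely generated $\Z_p$-module, so it is 0. Therefore $w\varphi(y)=\sigma^{-1}p\varphi(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
By Lemma \ref{kill} and (\ref{norm}), there is an element $a\in O^{2(pf-p+1)}(Y)$ such that
\begin{equation}\label{adef}
\Nm a=wP(y).
\end{equation}
Let $y'=\eps(a)$. The definition of $\eps$ gives $\overline{y'}=\pi P(\overline y)=\theta(\overline y)$.

It remains to prove that $y'$ is tame. Let $\cS$ be the $\Z_p[v]$-module generated by $\cT$ and all the classes $\eps(a)$, where $y$ ranges over the tame classes of all even degrees and $a$ over all solutions of (\ref{adef}). By (\ref{largest}), it is enough to show that $p\,\eps(a)\in w\cS$ for each such $a$.

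By Lemma \ref{sigma}, $pa=w\sigma a+\rho a$. By (\ref{rho}), (\ref{adef}), and (\ref{Pprops}), $\rho a=w\,i(y^p)$. Applying $\eps$ and using (\ref{epsi}), we obtain
\begin{equation}\label{pa}
p\,\eps(a)=w\bigl(\eps(\sigma a)-y^p\bigr).
\end{equation}
Since $y^p$ is tame, we need only show that $\eps(\sigma a)\in\cS$.

We do this by writing $P(py)$ as a norm in two ways. First, $\Nm(\sigma a)=w\sigma P(y)=(p-\rho)P(y)$. So (\ref{Pprops}) and (\ref{rho}) give
$$P(py)=\Nm(\sigma a)+p^{p-1}\rho P(y)=\Nm\bigl(\sigma a+p^{p-1}i(y^p)\bigr).$$
Second, $py=wy_1$ with $y_1$ tame. Let $a_1$ be a solution of (\ref{adef}) for $y_1$. Then
$$P(py)=w^pP(y_1)=\Nm(w^{p-1}a_1).$$
By exactness, there is an element $c\in T^{2pf-1}(Y)$ such that
$$\sigma a+p^{p-1}i(y^p)=w^{p-1}a_1+\partial c\quad\text{in }O^{2pf}(Y).$$
Applying $\eps$ yields
$$\eps(\sigma a)=p^{p-1}y^p+w^{p-1}\eps(a_1)+\eps\partial c.$$
The first term on the right is tame, the second is in $\cS$ by definition, and the third is tame by Lemma \ref{Dtame}.
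\end{proof}

\section{The universal example}\label{EMsec}
In this section we prove Theorem \ref{main}(a). Let $q=2k+1$ with $k\ge1$. Give $K(\Z,q)$ a cell structure of finite type with $q$-skeleton $S^q$, and let $U$ be its $(q+2r+1)$-skeleton, with fundamental class $\iota\in H^q(U;\Z)$. Since $q+2r+1$ is even and $K(\Z,q)$ is rationally a sphere,
\begin{equation}\label{odd}
H^{\rm odd}(U;\Q)=\Q\cdot\iota.
\end{equation}
Form the cofiber sequence
\begin{equation}\label{cof}
S^q\longrightarrow U\longrightarrow C\xrightarrow{\ \kappa\ }S^{2k+2}.
\end{equation}
Let $z\in\widetilde{KU}{}^0(C)$ be the image under $\kappa^*$ of a generator. Then $N$ times a generator of $\widetilde{KU}{}^q(S^q)$ extends over $U$ if and only if $Nz=0$. We study $z$ one prime at a time, and use the same letter for its image in $K^0(C)$.

\begin{prop}\label{filt}
For every $e\ge0$, there is a tame class $y\in bu^{2s(e+1)+2}(C)$ such that $\overline y=p^ez$.
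\end{prop}
\begin{proof}
We begin with $e<k$, where a stable argument suffices. Let $\ell$ be the Adams summand of $bu$. It has coefficient ring $\Z_p[w]$, and there are a ring map $\ell\to bu$ and a cofiber sequence
\begin{equation}\label{ell}
\Sigma^{2p-2}\ell\xrightarrow{\ w\ }\ell\longrightarrow H\Z_p.
\end{equation}
Let $\Hb$ be the cofiber of the unit $S^0\to H\Z$. Then $H^1(\Hb;\Z_p)=0$. Also $H^*(\Hb;\Z_p)$ is annihilated by $p$, by Cartan's calculation (\cite{C}); equivalently, the Bockstein homology of $H^*(H\Z;\Z/p)$ is concentrated in degree 0.

Let $g\in\ell^1(\Hb)$ be the pullback of the unit class under $\Hb\to S^1$. The exact sequence of (\ref{ell}) gives first a class $g_0$ with $g=wg_0$, and then classes $g_j$ with $pg_j=wg_{j+1}$ for all $j\ge0$. Here $g_j$ has degree $1+2(j+1)(p-1)$.

The class $\iota$ gives a stable map from (\ref{cof}) to the $q$th suspension of
$$S^0\longrightarrow H\Z\longrightarrow\Hb\longrightarrow S^1,$$
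which is the identity on the spheres. Pull $g_j$ back to $C$ and map it to $bu$-cohomology. After a choice of sign, we obtain tame classes
$$y_j\in bu^{2k+2+2(j+1)(p-1)}(C)\quad\text{with}\quad\overline{y_j}=p^jz.$$
If $e<k$, then $y_e$ has degree $2s(e+1)+2$ by (\ref{srec}), as required.

Now suppose that the proposition holds for $e$. Apply Theorem \ref{theta} with $f=s(e+1)+1$. By (\ref{srec}),
$$pf-p+1=p\,s(e+1)+1=s(e+k+1)+1.$$
Since $p^ez$ is pulled back along the map of spaces $\kappa$, (\ref{sphere}) gives $\theta(p^ez)=p^{e+k}z$. So the proposition holds for $e+k$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $q=1$, the universal example is $S^1$ and the result is clear.

Next let $q=2k+1\ge3$. Let $p$ be a prime, and let $e=\nu(N_k(r))$. By Lemma \ref{val}, $s(e+1)\ge k+r+1$. Since $\dim C\le2(k+r+1)$, the group $bu^{2s(e+1)+2}(C)$ is 0. By Proposition \ref{filt}, $p^ez=0$ in $\widetilde{KU}{}^0(C)\otimes\Z_p$. This holds for every $p$, and $\widetilde{KU}{}^0(C)$ is finitely generated, so $N_k(r)z=0$.

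Thus there is an element $\xi\in\widetilde{KU}{}^q(U)$ which restricts to $N_k(r)$ times the generator on $S^q$. It is represented in the AHSS by $N_k(r)\iota$, and $\ch\xi=N_k(r)\iota$ by (\ref{odd}). If $\dim X\le q+2r+1$, then any $x\in H^q(X;\Z)$ is the pullback of $\iota$ under a cellular map $X\to U$, and the pullback of $\xi$ has the desired properties.

Finally, let $q=2k$. Apply the case just proved to the suspension of $x$ in $H^{2k+1}(\Sigma X_+;\Z)$. The suspension isomorphisms are compatible with the Chern character and with the AHSS.
\end{proof}

\section{Differentials and characteristic classes}\label{appsec}
\begin{proof}[Proof of Theorem \ref{diffl}]
A class in $H^q(X;\Z)$ is a cycle for $d_3,\ldots,d_{2r+1}$ if and only if it represents an element of $KU^q(X^{(q+2r+1)},X^{(q-1)})$. So Theorem \ref{main}(a), applied to the skeleton $X^{(q+2r+1)}$, shows that $M(q,r)$ divides $N_{\lfloor q/2\rfloor}(r)$.

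Let $q=2k+1$ and $M=M(q,r)$. Then $M\iota$ represents an element $\xi\in KU^q(U)$, and $\ch\xi=M\iota$ by (\ref{odd}). Pulling $\xi$ back to the example of Theorem \ref{main}(b) shows that $N_k(r)$ divides $M$.

By suspension, $M(2k-1,r)$ divides $M(2k,r)$. This gives the remaining assertion.
\end{proof}

Together with Lemma \ref{val}, this locates every differential on the multiples of the fundamental class. In the $p$-local AHSS of $K(\Z,2k+1)$, with $k\ge1$, the class $p^e\iota$ supports a nonzero differential whose target has degree $2s(e+1)+2$.

\begin{proof}[Proof of Corollary \ref{kucor}]
The case $k=0$ is clear, so let $k\ge1$ and $q=2k+1$. Rationally, an element $\mu\in\widetilde{ku}_{q+2r}(K(\Z,q))$ equals $\langle\iota,\ch\mu\rangle v^rb$. It comes from $U$, and with $\xi$ as in Section \ref{EMsec},
$$N_k(r)\langle\iota,\ch\mu\rangle=\langle\xi,\mu\rangle\in\Z.$$
Conversely, let $Z$ be as in Section \ref{lowsec}. The group $ku_{2k+2r}(Z)=KU_{2k+2r}(Z)$ contains the basis dual to the monomials in the $z_j$. Suspend these elements and map them to $K(\Z,q)$ by the suspension of $x$. By (\ref{logs}), we obtain all the coefficients $\pm1/(i_1\cdots i_k)$, and these generate $N_k(r)^{-1}\Z$.
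\end{proof}

\begin{proof}[Proof of Theorem \ref{todd}]
Let $q=n-2r$, so that $k=\lfloor q/2\rfloor$. For any $x\in H^q(W;\Z)$, there is an element $\xi\in KU^q(W)$ with $\ch\xi=N_k(r)x$. This is Theorem \ref{main}(a) if $q\ge1$, and is trivial if $q=0$. For a topological manifold, we use that the map classifying $x$ factors up to homotopy through a finite $n$-complex.

(a) The integrality theorem of \cite{AH0} states that $\langle\ch(\xi)\Td(W),[W]\rangle$ is an integer for every $\xi\in KU^n(W)$. (For odd $n$, apply the even case to $W\times S^1$.) Hence
$$\langle x\cdot N_k(r)\Td_r(W),[W]\rangle\in\Z\quad\text{for all }x\in H^q(W;\Z).$$
By Poincar\'e duality, $N_k(r)\Td_r(W)$ is integral.

For the converse, we may assume that $k\ge1$. We may also assume that $n$ is even, since we can multiply by a circle. Fix $p$, and choose $a_1,\ldots,a_k$ with $\sum a_j=\nu(N_k(r))$ and $h=k+r-\sum p^{a_j}\ge0$. Let
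$$W=\CP^{p^{a_1}}\times\cdots\times\CP^{p^{a_k}}\times\CP^h,\qquad x=x_1\cdots x_k,$$
where $x_j$ is the generator of $H^2$ of the $j$th factor. On $\CP^i$, with generator $x_0$, we have $\langle e^{\lambda x_0}\Td,[\CP^i]\rangle=\binom{\lambda+i}{i}$. Differentiating at $\lambda=0$ gives
$$\langle x_0\Td,[\CP^i]\rangle=1+\tfrac12+\cdots+\tfrac1i.$$
When $i=p^a$, the exponent of $p$ in this sum is $-a$. Since $\CP^h$ has Todd genus 1, the exponent of $p$ in $\langle x\Td_r(W),[W]\rangle$ is $-\nu(N_k(r))$.

(b) Sullivan's orientation (\cite[Chapter 5]{MM}) gives a fundamental class in $KO_n(W)[\frac12]$ whose character is Poincar\'e dual to $\sum L_j(W)$, up to a power of 2 in each degree. The argument for (a) now gives the upper bound away from 2.

For the converse, let $p$ be odd and use the same $W$ and $x$. Here $h$ is even, so $\CP^h$ has signature 1. For odd $i$, the substitution $u=\tanh x_0$ shows that $\langle x_0L,[\CP^i]\rangle$ is the coefficient of $u^i$ in $\tanh^{-1}(u)/(1-u^2)$, which is
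$$1+\tfrac13+\tfrac15+\cdots+\tfrac1i.$$
The exponent of $p$ in this sum is again $-a$ when $i=p^a$.
\end{proof}

\section{A comparison with the exceptional Lie groups}\label{Liesec}
Three entries in the first row of Table \ref{T1} can be confirmed without Sections \ref{powsec}--\ref{EMsec}. By \cite{BS}, the first nonzero homotopy groups of $E_6$, $E_7$, and $E_8$ above $\pi_3=\Z$ are in degrees 9, 11, and 15. So the skeleta of $K(\Z,3)$ of dimensions 8, 10, and 14 map to these groups by maps inducing isomorphisms on $\pi_3$. These skeleta are the complexes $U$ for $k=1$ and $r=2$, 3, and 5.

The representations of dimensions 27, 56, and 248 have Dynkin indices 6, 12, and 60. They therefore give elements of $KU^3(U)$ with Chern characters $6\iota$, $12\iota$, and $60\iota$, and these multiples are exactly $N_1(2)$, $N_1(3)$, and $N_1(5)$.

\end{document}
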